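\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SD}{\Sigma_{\mathcal D}}
\newcommand{\SN}{\Sigma_{\mathcal N}}
\newcommand{\SNb}{\overline{\Sigma}_{\mathcal N}}
\newcommand{\HH}{\mathcal H}
\newcommand{\tH}{\widetilde H}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Sharp continuity for a mixed fractional problem]{The sharp modulus of continuity for the spectral fractional Laplacian with mixed Dirichlet--Neumann conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

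\begin{abstract}
We determine the optimal modulus of continuity of solutions to $(-\Delta)^su=f\in L^p$ with mixed Dirichlet--Neumann conditions, for all $0<s<1$ and $\frac N{2s}<p\le\infty$. For a smooth boundary and interface the H\"older exponent is $\min\{\frac12,2s-\frac Np\}$, with a sharp logarithmic correction when the two numbers agree. This follows from a two-sided pointwise estimate, valid on every Lipschitz domain with no regularity of the Dirichlet part.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded open set, let $\SD\subset\partial\Omega$ be closed, and put $\SN=\partial\Omega\setminus\SD$ and $\Gamma=\SD\cap\SNb$. We consider the problem
\begin{equation}\label{P}\tag{$P^s$}
\begin{cases}
(-\Delta)^su=f&\text{in }\Omega,\\
u=0&\text{on }\SD,\\
\partial_\nu u=0&\text{on }\SN,
\end{cases}
\end{equation}
where $(-\Delta)^s$ is the spectral power of the Laplacian with these boundary conditions. Throughout,
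\[
0<s<1,\qquad f\in L^p(\Omega),\qquad \frac N{2s}<p\le\infty,\qquad \sigma=2s-\frac Np\in(0,2),\qquad \frac1q=1-\frac1p .
\]
Carmona, Colorado, Leonori and Ortega \cite[Theorem 1.1]{CCLO} proved that if $s>\frac12$, $\Omega$ is Lipschitz and $\SD,\SN,\Gamma$ are smooth, then $u\in C^\gamma(\overline\Omega)$ for some unspecified $\gamma\in(0,\frac12)$. We find the exact modulus of continuity, for every $s$, under the hypothesis
\[
(\mathfrak B)\quad
\begin{cases}
\Omega\text{ is a bounded Lipschitz domain},\\
\SD\text{ and }\SNb\text{ are $C^{1,\mathrm{Dini}}$ hypersurfaces with common boundary }\Gamma\neq\emptyset .
\end{cases}
\]
Here $C^{1,\mathrm{Dini}}$ means that the first derivatives of the local parametrizations have, up to $\Gamma$, a modulus of continuity $\omega$ with $\int_0^1\omega(r)\,dr/r<\infty$. The two hypersurfaces may meet at an angle which varies along $\Gamma$. Let $\theta(z)\in(0,2\pi)$ be this angle at $z\in\Gamma$, measured inside $\Omega$. For $0<\kappa\le1$ and $0<r\le1$ set
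\[
m_\kappa(r)=\begin{cases}
r^\sigma&\text{if }\sigma<\kappa,\\
r^\kappa\big(\log\frac er\big)^{1-\frac1p}&\text{if }\sigma=\kappa,\\
r^\kappa&\text{if }\sigma>\kappa .
\end{cases}
\]

\begin{theorem}\label{main}
Assume $(\mathfrak B)$ and let $\kappa=\min\big\{1,\frac{\pi}{2\max_\Gamma\theta}\big\}$. The solution $u$ to \eqref{P} is continuous on $\overline\Omega$ and vanishes on $\SD$. There is $C=C(\Omega,\SD,s,p)$ such that, for $0<r\le1$,
\begin{equation}\label{eq:main}
C^{-1}m_\kappa(r)\le\sup_{\|f\|_p\le1}\ \sup_{|x-y|\le r}|u(x)-u(y)|\le C\,m_\kappa(r).
\end{equation}
Moreover, if $f\ge0$, $f\not\equiv0$ and $z\in\Gamma$, there is $c>0$ such that
\begin{equation}\label{eq:hopf}
\sup_{\Omega\cap B_r(z)}u\ge c\,r^{\pi/(2\theta(z))}\qquad\text{for all small }r .
\end{equation}
\end{theorem}

One always has $\kappa>\frac14$, and $\kappa=\frac12$ if $\partial\Omega$ is $C^1$. In the latter case all solutions with $L^p$ data belong to $C^{1/2}(\overline\Omega)$ exactly when $2s-\frac Np>\frac12$, and no nonnegative datum $f\not\equiv0$ gives a larger exponent. The Dini condition on $\Gamma$ cannot be weakened, even when $\partial\Omega$ is smooth (Proposition \ref{dini}).

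Theorem \ref{main} is deduced from a formula which needs no smoothness. For distinct $x,y\in\Omega$ and $t>0$, let $H(x,y;t)$ be the supremum of $|h(x)-h(y)|$ over the harmonic functions $h$ in $\Omega\cap(B_t(x)\cup B_t(y))$ with $|h|\le1$ that satisfy the mixed conditions on the part of $\partial\Omega$ inside these balls (Definition \ref{def:harm}). We only assume the Nash inequality on the form domain $V$ of the mixed Laplacian:
\begin{equation}\label{nash}
\|v\|_2^{1+2/N}\le K\|\nabla v\|_2\|v\|_1^{2/N},\qquad v\in V .
\end{equation}
On a bounded Lipschitz domain it holds for every closed $\SD$ for which the mixed Laplacian is invertible.

\begin{theorem}\label{general}
Let $\Omega$ be a bounded open set and $\SD\subset\partial\Omega$ a closed set for which \eqref{nash} holds. There is $C=C(N,s,p,K)$ such that, for all distinct $x,y\in\Omega$,
\[
C^{-1}\sup_{\|f\|_p\le1}|u(x)-u(y)|\le\Big(\int_0^\infty\big(t^\sigma H(x,y;t)\big)^q\,\frac{dt}t\Big)^{1/q}\le C\sup_{\|f\|_p\le1}|u(x)-u(y)| .
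\]
\end{theorem}

Thus the continuity of solutions to the nonlocal problem is determined, up to constants and at each pair of points, by that of local harmonic functions.

The proof in \cite{CCLO} applies Stampacchia's truncation method \cite{S} to the Caffarelli--Silvestre extension. We use the heat semigroup instead. For the upper estimate of $u(x)-u(y)$ we pass from harmonic functions to the heat kernel, in the spirit of Auscher \cite{A}, by a dyadic harmonic approximation as in \cite{W}. The lower estimate is a quantitative unique continuation statement. We obtain it from a compactness version of the moment argument used for inverse problems in \cite{GU,FGKU}.

The last section concerns moving boundary conditions. Call $\partial\Omega\cap\overline B_\rho(a)$, with $a\in\partial\Omega$, a \emph{cap} of radius $\rho$.

\begin{theorem}\label{moving}
Let $\Omega$ be a bounded $C^2$ domain and $\varepsilon>0$. There are $\rho_0,C>0$, depending only on $\Omega,\varepsilon,s,p$, with the following property. If $\SD$ is closed, has surface measure $|\SD|\ge\varepsilon$, and is a union of caps of radius $\rho\le\rho_0$, then
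\[
|u(x)-u(y)|\le C\,m_{1/2}\big(|x-y|/\rho\big)\|f\|_p\qquad\text{for }0<|x-y|\le\rho .
\]
In particular $\|u\|_{C^{1/2}(\overline\Omega)}\le C\rho^{-1/2}\|f\|_p$ when $\sigma>\frac12$.
\end{theorem}

Remark \ref{rem:caps} shows that the power $\rho^{-1/2}$ is optimal for $N\ge3$. It also shows that a lower bound on $|\SD|$ alone gives no uniform estimate, so the smoothness in \cite[Theorem 1.2]{CCLO} must be understood as uniform in the parameter.

Apart from \cite{CCLO}, the closest results are those of ter Elst and Rehberg \cite{ER} and of Haller, Meinlschmidt and Rehberg \cite{HMR}. For mixed conditions on rough domains, they give H\"older estimates for the heat kernel and embeddings of the domains of fractional powers into some H\"older space, without identifying the optimal modulus. Pure Dirichlet and pure Neumann conditions are treated in \cite{CS,G}, and a strong maximum principle for \eqref{P} is proved in \cite{LO}. For second order equations the exponents $\frac12$ and $\frac\pi{2\theta}$ are classical, see \cite{Sh,AK,L} and, more recently, \cite{LLS}. We prove the endpoint local estimate that we need by a Campanato-type comparison.

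\section{Functional setting and preliminaries}

Let $V$ be the closure in $H^1(\Omega)$ of the restrictions of functions in $C_c^\infty(\R^N\setminus\SD)$. It is stable under multiplication by Lipschitz functions on $\R^N$ and under $v\mapsto(v-k)_+$, $k\ge0$. Let $A$ be the self-adjoint operator in $L^2(\Omega)$ associated with the form $\int_\Omega\nabla v\cdot\nabla w$ on $V$, and set $(-\Delta)^s=A^s$.

We always assume \eqref{nash}. The constant $K$ is unchanged when $(\Omega,\SD)$ is dilated. On a bounded Lipschitz domain, \eqref{nash} follows by extension from the Nash inequality in $\R^N$ as soon as $\|v\|_2\le C\|\nabla v\|_2$ on $V$. If $|\SD|\ge\varepsilon$, one can take $K=K(\Omega,\varepsilon)$, because the mean $\bar v$ of $v\in V$ satisfies $\varepsilon^{1/2}|\bar v|\le\|v-\bar v\|_{L^2(\partial\Omega)}\le C\|\nabla v\|_2$. On Lipschitz domains we also use that
\begin{equation}\label{ideal}
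w\in H^1(\Omega),\quad v\in V,\quad 0\le w\le v\quad\Longrightarrow\quad w\in V .
\end{equation}
Indeed, $w=\lim\min\{(w_j)_+,(v_j)_+\}$ if $w_j\in C_c^\infty(\R^N)$ and $v_j\in C_c^\infty(\R^N\setminus\SD)$ approximate $w$ and $v$.

By \eqref{nash}, the sub-Markovian semigroup $e^{-tA}$ has a symmetric kernel $k_t\ge0$, smooth in $(0,\infty)\times\Omega\times\Omega$, such that
\begin{equation}\label{gauss}
|\partial_t^jk_t(x,\xi)|\le Ct^{-j-N/2}e^{-c|x-\xi|^2/t},\qquad t>0,\quad j=0,1,2,
\end{equation}
with $C,c>0$ depending only on $N$ and $K$. See \cite[Theorem 3.25]{CKS} for $j=0$ and \cite[Theorem 4]{D} for the passage to time derivatives. In particular $A$ has eigenvalues $\lambda_j>0$ and an orthonormal basis of bounded eigenfunctions $e_j$.

\begin{definition}
With $c_s^{-1}=\int_0^\infty t^{s-1}e^{-t}dt$, the solution to \eqref{P} is
\[
u(x)=c_s\int_0^\infty t^{s-1}e^{-tA}f(x)\,dt=\int_\Omega G(x,\xi)f(\xi)\,d\xi,\qquad G=c_s\int_0^\infty t^{s-1}k_t\,dt .
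\]
\end{definition}

Since $\|e^{-tA}f\|_\infty\le C\min\{t^{-N/(2p)},t^{-N/2}\}\|f\|_p$, the function $u$ is continuous in $\Omega$ and $\|u\|_\infty\le C(N,s,p,K,|\Omega|)\|f\|_p$. Also $\langle u,e_j\rangle=\lambda_j^{-s}\langle f,e_j\rangle$ and $\sum\lambda_j^s\langle u,e_j\rangle^2=\int fu<\infty$. Hence $u$ is the weak solution in $D(A^{s/2})$ considered in \cite{CCLO}.

\begin{definition}\label{def:harm}
For open $U\subset\R^N$, let $V_c(U)$ be the set of elements of $V$ that vanish outside a compact subset of $U$. Let $\HH(U)$ be the set of bounded functions $h$ on $\Omega\cap U$ such that $\eta h\in V$ for all $\eta\in C_c^\infty(U)$ and $\int\nabla h\cdot\nabla\varphi=0$ for all $\varphi\in V_c(U)$. We put
\[
H(x,y;t)=\sup\big\{|h(x)-h(y)|:\ h\in\HH(B_t(x)\cup B_t(y)),\ |h|\le1\big\}.
\]
\end{definition}

Finally, testing a weak equation $-\Delta v=g$ with $\eta^2v$ gives the Caccioppoli identity
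\begin{equation}\label{cacc}
\int|\nabla(\eta v)|^2=\int|\nabla\eta|^2v^2+\int\eta^2vg .
\end{equation}

\section{H\"older regularity}

\noindent{\bf Notation.} Given distinct $x,y\in\Omega$, we write
\begin{itemize}
\item[--] $d(\xi)=\min\{|\xi-x|,|\xi-y|\}$ and $U_t=\{d<t\}$;
\item[--] $H(t)=H(x,y;t)$ and $\tH(t)=2t^{-2}\int_0^t\tau H(\tau)\,d\tau=2\int_0^1\tau H(t\tau)\,d\tau$;
\item[--] $\phi(t,\xi)=k_t(x,\xi)-k_t(y,\xi)$ and $\Phi(\xi)=G(x,\xi)-G(y,\xi)$;
\item[--] $\|g\|_*=\big(\int_0^\infty|t^\sigma g(t)|^q\,dt/t\big)^{1/q}$.
\end{itemize}
The function $H$ is nonincreasing and equals $2$ for small $t$. It vanishes for $t>\diam\Omega$, since then every $h\in\HH(U_t)$ can be used as its own test function. Thus $\|H\|_*<\infty$. Moreover $\tH$ is positive and nonincreasing, $H\le\tH$, and $t^2\tH(t)$ is nondecreasing. These facts and Minkowski's inequality give
\begin{equation}\label{tH}
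\tH(\sqrt t)\le\max\{1,r^2/t\}\,\tH(r)\quad(r,t>0),\qquad\qquad \|\tH\|_*\le\frac2{2-\sigma}\|H\|_* .
\end{equation}
By duality, Theorem \ref{general} says that $\|\Phi\|_q$ and $\|H\|_*$ are comparable.

\subsection*{Comparison with harmonic functions}
In this part we only assume \eqref{nash}, and constants depend on $(\Omega,\SD,x,y)$ only through $N$ and $K$.

\begin{lemma}\label{lem:local}
If $v\in D(A)$ and $v$, $Av$ are bounded, then for every $r>0$
\[
|v(x)-v(y)|\le C\,\tH(r)\,\big\||v|+r^2|Av|\big\|_{L^\infty(\Omega\cap U_r)} .
\]
\end{lemma}

\begin{proof}
Normalize so that the last norm is $1$, and let $r_i=2^{-i}r$. Let $w_i$ be the element of the closure of $V_c(U_{r_i})$ such that $\int\nabla w_i\cdot\nabla\varphi=\int\varphi Av$ for all $\varphi$ in that closure. For $k\ge0$ put $I(k)=\int(w_i-k)_+$ and $a(k)=|\{w_i>k\}|$. Testing with $(w_i-k)_+$ gives $\|\nabla(w_i-k)_+\|_2^2\le r^{-2}I$. By \eqref{nash} and H\"older's inequality, $I\le Ka^{\frac12+\frac1N}\|\nabla(w_i-k)_+\|_2$. Hence
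\[
I\le K^2r^{-2}a^{1+2/N}.
\]
Since $I'=-a$ a.e., we get $-(I^{2/(N+2)})'\ge c\,r^{2N/(N+2)}$ as long as $I>0$. Together with the bound for $I(0)$ this yields $w_i\le Cr^{-2}a(0)^{2/N}\le C4^{-i}$. The same holds for $-w_i$.

Now $h_i=v-w_i\in\HH(U_{r_i})$. We have $|h_0|\le C$ in $U_r$, $|h_i-h_{i-1}|\le C4^{-i}$, and $h_i\to v$ at $x$ and $y$. Therefore
\[
|v(x)-v(y)|\le C\sum_{i\ge0}4^{-i}H(r_i)\le Cr^{-2}\sum_{i\ge0}\int_{r_i/2}^{r_i}\tau H(\tau)\,d\tau\le C\tH(r).\qedhere
\]
\end{proof}

Apply the lemma with $r=\sqrt t$ to $k_t(\cdot,\xi)$ and to $\partial_tk_t(\cdot,\xi)$. Since $|w-\xi|^2\ge\frac12d(\xi)^2-t$ for $w\in U_{\sqrt t}$, \eqref{gauss} gives
\begin{equation}\label{phi}
|\phi(t,\xi)|+t|\partial_t\phi(t,\xi)|\le Ct^{-N/2}e^{-cd(\xi)^2/t}\,\tH(\sqrt t).
\end{equation}
Using \eqref{tH} with $r=d(\xi)$ and integrating against $t^{s-1}$, we obtain
\begin{equation}\label{Phi}
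|\Phi(\xi)|\le C\,d(\xi)^{2s-N}\tH(d(\xi)).
\end{equation}
The next lemma is a converse of \eqref{Phi} in the mean.

\begin{lemma}\label{lem:ucp}
For every $\delta>0$ there is $L=L(N,s,K,\delta)>1$ such that, for all $r>0$,
\[
H(r)\le\delta\tH(r)+Lr^{-2s}\int_{\Omega\cap\{r/L<d<Lr\}}|\Phi| .
\]
\end{lemma}

\begin{proof}
The statement is invariant under dilations, so let $r=1$. Suppose that for some $\delta$ it fails with $L=n$ for a configuration $(\Omega_n,\Sigma_{\mathcal D,n},x_n,y_n)$ satisfying \eqref{nash}, for $n=2,3,\dots$ The objects attached to this configuration carry the index $n$, except that we divide $\phi_n$ and $\Phi_n$ by $\tH_n(1)$. For $a>1$ let $S_a=\Omega_n\cap\{1/a<d_n<a\}$, and let $\zeta_a$ be a fixed Lipschitz function of $d_n$ which equals $1$ on $S_a$ and $0$ outside $S_{2a}$. Since $H_n\le\tH_n$, our assumption implies
\begin{equation}\label{contra}
H_n(1)>\delta\tH_n(1),\qquad\qquad\|\Phi_n\|_{L^1(S_a)}\to0\quad\text{for every }a .
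\end{equation}
All constants below are independent of $n$.

\emph{Step 1: the moments of $\phi_n$ tend to zero.} By \eqref{phi}, \eqref{tH}, and \eqref{cacc} applied to $A_n\phi_n=-\partial_t\phi_n$,
\begin{equation}\label{shell}
\big\||\phi_n(t)|+t|\partial_t\phi_n(t)|\big\|_{L^\infty(S_a)}+\|\zeta_a\phi_n(t)\|_{H^1}\le C_at^{-N/2}e^{-c_a/t}.
\end{equation}
For integers $k\ge0$ define $M_{k,n}=\int_0^\infty t^{s-1-k}\phi_n(t)\,dt$. As $s<N/2$, the functions $\zeta_aM_{k,n}$ belong to $V_n$ and are bounded in $H^1\cap L^\infty$, for fixed $a$ and $k$. If $\varphi\in V_n$ vanishes outside some $S_a$, integration by parts in $t$ gives
\begin{equation}\label{moments}
\int\nabla M_{k,n}\cdot\nabla\varphi=(s-1-k)\int M_{k+1,n}\,\varphi .
\end{equation}
By \eqref{contra} and the $L^\infty$ bound, $\|M_{0,n}\|_{L^2(S_a)}\to0$ for every $a$. Suppose that $\|M_{k,n}\|_{L^2(S_a)}\to0$ for every $a$. Then \eqref{moments} and \eqref{cacc} give
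\begin{equation}\label{Mzero}
\|\zeta_aM_{k,n}\|_{H^1}\to0\qquad\text{for every }a .
\end{equation}
Now take $\varphi=\zeta_a^2M_{k+1,n}$ in \eqref{moments}. These functions are bounded in $H^1$ and $s-1-k\ne0$, so $\|M_{k+1,n}\|_{L^2(S_a)}\to0$ for every $a$. By induction, \eqref{Mzero} holds for all $k$.

\emph{Step 2: pairing with a harmonic function.} Choose $h_n\in\HH(U_1)$ with $|h_n|\le1$ and $h_n(x_n)-h_n(y_n)>\delta\tH_n(1)$. Let $v_n=\eta h_n\in V_n$, where $\eta$ is a fixed Lipschitz function of $d_n$ equal to $1$ on $U_{1/2}$ and to $0$ outside $U_{3/4}$. By \eqref{cacc}, $\|v_n\|_{H^1}\le C$. Set
\[
J_n(t)=\int\phi_n(t)v_n=\frac{e^{-tA_n}v_n(x_n)-e^{-tA_n}v_n(y_n)}{\tH_n(1)} .
\]
The function $v_n$ is the sum of an element of $C_c^\infty(\Omega_n)$ and a bounded function vanishing near $x_n$ and $y_n$. Hence $e^{-tA_n}v_n\to v_n$ at these points as $t\to0$. With \eqref{phi} we get
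\begin{equation}\label{J}
J_n(0^+)>\delta,\qquad\qquad|J_n(t)|\le Ct^{-N/2}\quad\text{for }t\ge1 .
\end{equation}
Next, $(1-\zeta_4)\phi_n(t)$ is the sum of an element of $V_c(U_{1/2})$ and a function vanishing on $U_4$. Both are orthogonal to $v_n$ for the Dirichlet form. Therefore
\[
J_n'(t)=-\int\nabla(\zeta_4\phi_n(t))\cdot\nabla v_n .
\]
By \eqref{shell} and \eqref{Mzero}, $|J_n'(t)|\le Ct^{-N/2}e^{-c/t}$ and $\int_0^\infty t^{s-1-k}J_n'(t)\,dt\to0$ for every $k\ge0$.

Along a subsequence, $t^{N/2}e^{c/t}J_n'$ converges weakly$^*$ in $L^\infty(0,\infty)$. Write the limit as $t^{N/2}e^{c/t}g$. The function
\[
\lambda\mapsto\int_0^\infty e^{-\lambda/t}\,t^{s-1}g(t)\,dt
\]
is holomorphic for $\operatorname{Re}\lambda>-c$ and vanishes at $0$ with all its derivatives. It is a Laplace transform in the variable $1/t$, so $g=0$. Hence $J_n(t)-J_n(0^+)\to0$ for each fixed $t$. For large $t$ this contradicts \eqref{J}.
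\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We have $2s-N+N/q=\sigma$. Integrating \eqref{Phi} in polar coordinates about $x$ and $y$ gives $\|\Phi\|_q\le C\|\tH\|_*\le C\|H\|_*$.

Conversely, take $\delta=(2-\sigma)/4$ in Lemma \ref{lem:ucp}. By H\"older's inequality,
\[
r^\sigma H(r)\le\delta r^\sigma\tH(r)+C\|\Phi\|_{L^q(\Omega\cap\{r/L<d<Lr\})}.
\]
Taking norms in $L^q(dr/r)$ and using \eqref{tH} and Fubini's theorem, we find
\[
\|H\|_*\le\tfrac12\|H\|_*+C(2\log L)^{1/q}\|\Phi\|_q .
\]
Since $\|H\|_*$ is finite, the proof is complete.
\end{proof}

\subsection*{On the geometry of the boundary}
Write $\xi=(\xi_1,\xi_2,\xi'')$, with polar coordinates $(\varrho,\vartheta)$ for $(\xi_1,\xi_2)$. Let
\[
W_\theta=\{\varrho>0,\ 0<\vartheta<\theta\},\qquad F=\{\xi_1\ge0,\ \xi_2=0\}.
\]
We use three model pairs $(W,E)$, each with an exponent $\mu$:
\[
(W_\theta,F)\ \text{ with }\mu=\tfrac\pi{2\theta},\qquad (W_\pi,\partial W_\pi)\ \text{ with }\mu=1,\qquad(W_\pi,\emptyset)\ \text{ with }\mu=1 .
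\]
Put $W(r)=W\cap B_r$. Let $X(r)$ be the space of functions in $H^1(W(r))$ with zero trace on $E$, and $X_0(r)$ the subspace with zero trace also on $\partial B_r$. Lipschitz functions vanishing near $E\cup\partial B_r$ are dense in $X_0(r)$. In the first model, integration along the circles in the variable $\vartheta$ gives
\begin{equation}\label{poinc}
\|h\|_{L^2(W(r))}\le2\pi r\|\nabla h\|_{L^2(W(r))},\qquad h\in X(r).
\end{equation}
We set $\E_h(r)=r^{1-\frac N2-\mu}\|\nabla h\|_{L^2(W(r))}$. In the first model we also set $\psi=\varrho^\mu\sin(\mu\vartheta)$ and
\[
\beta_h(r)=r^{2-N-2\mu}\int_{W(r)}\nabla h\cdot\nabla\psi=\mu\,r^{1-N-2\mu}\int_{W\cap\partial B_r}h\psi .
\]

\begin{lemma}\label{lem:cone}
Let $Q$ be a measurable matrix and $b$ a measurable function on $W(R)$, with $b=0$ in the last two models. Suppose that $|Q-\mathrm{Id}|+r^2|b|\le\epsilon(r)$ on $W(r)$, where $\epsilon$ is nondecreasing and $\Lambda=\sum_{j\ge0}\epsilon(2^{-j}R)<\infty$. If $h\in X(R)$ satisfies
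\begin{equation}\label{model}
\int_{W(R)}\big(Q\nabla h\cdot\nabla\varphi+bh\varphi\big)=0\qquad\text{for all }\varphi\in X_0(R),
\end{equation}
then $\E_h(r)\le e^{C\Lambda}\E_h(R)$ for $0<r\le R$. In the first model we also have $|\beta_h(r)-\beta_h(R)|\le C\Lambda e^{C\Lambda}\E_h(R)$. The constant $C$ depends only on $N$ and an upper bound for $\mu$.
\end{lemma}

\begin{proof}
Fix $r\le R$ and let $v$ minimize the Dirichlet integral in $h+X_0(r)$. Then $\E_v(r)\le\E_h(r)$ and $\beta_v(r)=\beta_h(r)$. On $W(r)$ we have
\[
\int|\nabla(h-v)|^2=\int(\mathrm{Id}-Q)\nabla h\cdot\nabla(h-v)-\int bh(h-v).
\]
Using \eqref{poinc} for the last term, we get $\E_{h-v}(r)\le C\epsilon(r)\E_h(r)$.

Let $Y_k$ be orthonormal eigenfunctions of the spherical Laplacian on $W\cap\partial B_1$, with the Dirichlet condition on $E$ and the Neumann condition elsewhere. Write the eigenvalues as $\mu_k(\mu_k+N-2)$ with $\mu_k\ge0$. Since $v$ has finite energy, separation of variables gives
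\[
v=\sum_ka_k|\xi|^{\mu_k}Y_k,\qquad\qquad\int_{W(\rho)}|\nabla v|^2=\sum_k\mu_ka_k^2\rho^{N-2+2\mu_k}.
\]
The least positive $\mu_k$ is $\mu$. In the first two models this holds because $\psi$, respectively $\xi_2$, is a positive solution, homogeneous of degree $\mu$, and so restricts to the first eigenfunction. In the third the $\mu_k$ are the nonnegative integers, by even reflection. Thus $\E_v$ is nondecreasing, and in the first model $\beta_v$ is constant. For $r/2\le\rho\le r$ it follows that
\[
\E_h(\rho)\le(1+C\epsilon(r))\E_h(r),\qquad|\beta_h(\rho)-\beta_h(r)|\le C\epsilon(r)\E_h(r).
\]
Iterate over $r=2^{-j}R$.
\end{proof}

\begin{definition}
A \emph{chart} at $z\in\partial\Omega$, of radius $R$ and opening $\theta$, is a Lipschitz map $T:B_R\to\R^N$ with $T(0)=z$ and $T^{-1}(\Omega)=W_\theta(R)$ such that, for some orthogonal matrix $O$ and some nondecreasing function $\omega$,
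\[
|DT-O|\le\omega(r)\ \text{ a.e. in }B_r\quad(r\le R),\qquad\qquad\sum_{j\ge0}\omega(2^{-j}R)\le\tfrac12 .
\]
\end{definition}

A chart is bi-Lipschitz, satisfies $B_{r/2}(z)\subset T(B_r)\subset B_{2r}(z)$, and restricts to a chart of any smaller radius. It transforms the Dirichlet integral into the form with matrix $Q=|\det DT|\,(DT)^{-1}(DT)^{-\top}$, and $|Q-\mathrm{Id}|\le C\omega(r)$ in $B_r$. We write $d_\Gamma=\dist(\cdot,\Gamma)$, with $d_\Gamma=\infty$ if $\Gamma=\emptyset$.

\begin{lemma}\label{lem:H}
Let $\Omega$ be a bounded Lipschitz domain, $R,c_0\in(0,1]$ and $0<\theta_0\le\theta_1<2\pi$. Suppose that
\begin{itemize}
\item[(i)] every $z\in\Gamma$ has a chart of radius $R$ and opening in $[\theta_0,\theta_1]$ with $T(F\cap B_R)\subset\SD$;
\item[(ii)] every $z\in\partial\Omega\setminus\Gamma$ has a chart of radius $c_0\min\{R,d_\Gamma(z)\}$ and opening $\pi$ whose image meets only one of $\SD$, $\SN$.
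\end{itemize}
Then, with $\kappa=\min\{1,\frac\pi{2\theta_1}\}$ and $C=C(\Omega,c_0,\theta_0)$,
\[
H(x,y;t)\le C\Big(\frac{|x-y|}{\min\{t,R\}}\Big)^\kappa .
\]
\end{lemma}

\begin{proof}
By monotonicity we may assume $t\le R$. Let $w\in\Omega$, $h\in\HH(B_t(w))$, $|h|\le1$ and $\rho=\min\{t,d_\Gamma(w)\}$.

\emph{Step 1: $\|h\|_{L^2(\Omega\cap B_\rho(w))}\le C\rho^{N/2}(\rho/t)^\kappa$.} This is clear if $\rho\ge t/32$. Otherwise take $z\in\Gamma$ with $|z-w|=\rho$ and its chart $T$. Then $T(B_{t/8})\subset B_{t/2}(w)$. In the first model, $g=h\circ T$ belongs to $X(t/8)$, and $\|\nabla g\|_{L^2(W(t/8))}\le Ct^{N/2-1}$ by \eqref{cacc}. Let $\bar g\in|g|+X_0(t/8)$ solve \eqref{model} on $W(t/8)$ with $b=0$. It is nonnegative and obeys the same energy bound.

The functions $\varphi=(\pm g-\bar g)_+$ lie in $X_0(t/8)$ and are at most $|g|$. By \eqref{ideal}, $\varphi\circ T^{-1}$, extended by zero, is a test function for $h$. Subtracting the equations for $\pm g$ and $\bar g$ gives $\varphi=0$, so $|g|\le\bar g$. By \eqref{poinc} and Lemma \ref{lem:cone},
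\[
\|g\|_{L^2(W(4\rho))}\le C\rho\|\nabla\bar g\|_{L^2(W(4\rho))}\le C\rho^{N/2}(\rho/t)^\mu .
\]
This suffices, since $\mu\ge\kappa$ and $B_\rho(w)\subset T(B_{4\rho})$.

\emph{Step 2: $|\nabla h(w)|\le Ct^{-\kappa}\rho^{\kappa-1}$.} By Step 1 and \eqref{cacc}, it is enough to show that
\[
|\nabla h(w)|\le C\rho^{-N/2}\|\nabla h\|_{L^2(\Omega\cap B_{\rho/2}(w))}.
\]
Let $\ell=\dist(w,\partial\Omega)$. If $\ell\ge c_0\rho/32$, this is the mean value inequality. Otherwise a nearest boundary point $z$ has $d_\Gamma(z)\ge\rho/2$, and (ii) provides a chart $T$ of radius $c_0\rho/8$ with image in $B_{\rho/2}(w)$. The function $h\circ T$ solves \eqref{model} in the second or third model, and $B_\ell(w)\subset T(W(4\ell))$. Hence $|\nabla h(w)|\le C\E_{h\circ T}(4\ell)\le C\E_{h\circ T}(c_0\rho/8)$, which is the required bound.

\emph{Step 3.} As $\Omega$ is a bounded Lipschitz domain, $x$ and $y$ are joined by a unit speed curve $\gamma:[0,l]\to\Omega$ with $l\le C|x-y|$ and $\dist(\gamma(\tau),\partial\Omega)\ge c\min\{\tau,l-\tau\}$. If $l>t/2$, use $H\le2$. Otherwise let $h\in\HH(U_t)$, $|h|\le1$. Step 2, applied in $B_{t/2}(\gamma(\tau))$, gives $|\nabla h(\gamma(\tau))|\le Ct^{-\kappa}\min\{\tau,l-\tau\}^{\kappa-1}$. Integration in $\tau$ finishes the proof.
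\end{proof}

\begin{lemma}\label{lem:charts}
Under $(\mathfrak B)$, conditions {\rm(i)} and {\rm(ii)} hold for some $R,c_0,\theta_0$ and $\theta_1=\max_\Gamma\theta$. The chart at $z\in\Gamma$ can be taken with opening $\theta(z)$ and $T^{-1}(\SD)=F\cap B_R$.
\end{lemma}

\begin{proof}
Since $\partial\Omega$ is locally a Lipschitz graph, the half-hyperplanes tangent to $\SD$ and $\SNb$ at $z\in\Gamma$ are distinct. Thus $\theta$ is a continuous function from the compact set $\Gamma$ to $(0,2\pi)$. Below, neighborhoods and constants are uniform in $z$, and $\omega$ is a Dini modulus which may be replaced by $C\omega(C\,\cdot)$ from line to line.

Choose a local $C^{1,\mathrm{Dini}}$ diffeomorphism $\Psi$ with $\Psi(0)=z$ that maps $F$ onto $\SD$ near $z$. After composing with a linear map preserving $F$, we may assume that $D\Psi(0)$ is orthogonal and that the tangent cone of $\Psi^{-1}(\Omega)$ at $0$ is $W_{\theta(z)}$. Rotate $(\xi_1,\xi_2)$ into coordinates $(\tau_1,\tau_2)$ in which the face $\{\vartheta=\theta(z)\}$ is $\{\tau_1\ge0,\ \tau_2=0\}$. Near $0$,
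\[
\Psi^{-1}(\SNb)=\{\tau_1\ge0,\ \tau_2=g(\tau_1,\xi'')\},\qquad g(0,\xi'')=0,\qquad|\nabla g|\le\omega(|(\tau_1,\xi'')|).
\]
In particular $|g|\le\tau_1\omega(|(\tau_1,\xi'')|)$. Take $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, with support so small that the sector $\{\tau_1>0,\ \chi(\tau_2/\tau_1)\ne0\}$ misses $F$. Define
\[
S(\tau_1,\tau_2,\xi'')=\big(\tau_1,\ \tau_2+\chi(\tau_2/\tau_1)g(\tau_1,\xi''),\ \xi''\big)\quad\text{for }\tau_1>0,
\]
and let $S$ be the identity for $\tau_1\le0$. Then $S$ is Lipschitz and $|DS-\mathrm{Id}|\le C\omega(|\xi|)$. It fixes $F$ and maps the other face onto $\Psi^{-1}(\SNb)$. By the Dini condition, $T=\Psi\circ S$ is the required chart on a small ball.

For (ii), note that nearby points of $\partial\Omega$ at distance $r$ are joined in $\partial\Omega$ by a path of length at most $Cr$. A path from $\SD$ to $\SN$ meets $\Gamma$. Hence the ball of radius $c\min\{1,d_\Gamma(z)\}$ about $z\in\partial\Omega\setminus\Gamma$ meets only one of the two hypersurfaces, and it suffices to flatten that one.
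\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Upper bound.} If $|x-y|\le r\le1$, Lemmas \ref{lem:H} and \ref{lem:charts} give $H(t)\le C\min\{1,(r/t)^\kappa\}$ for $t\le\diam\Omega$. A direct computation gives
\begin{equation}\label{integral}
\Big(\int_0^{\diam\Omega}\big(t^\sigma\min\{1,(r/t)^\kappa\}\big)^q\,\frac{dt}t\Big)^{1/q}\le Cm_\kappa(r).
\end{equation}
So the upper bound in \eqref{eq:main} follows from Theorem \ref{general}, and $u$ extends continuously to $\overline\Omega$. The functions $e^{-tA}u$ are the solutions with data $e^{-tA}f$, and are therefore equicontinuous. They belong to $V$, hence vanish on $\SD$, and they converge to $u$ in $L^2$ as $t\to0$. Thus $u=0$ on $\SD$.

\emph{A singular local solution.} Let $z\in\Gamma$, let $T$ be the chart of Lemma \ref{lem:charts}, and let $\mu=\pi/(2\theta(z))$. Fix $g\in C_c^\infty(W_{\theta(z)})$ with $0\le g\le1$, not identically zero on $\partial B_1$. Take $b=0$ or $b=|\det DT|$. For small $R$ let $h\in g(\cdot/R)+X_0(R)$ solve \eqref{model}. Then $0\le h\le1$, and
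\[
\E_h(R)\le CR^{-\mu},\qquad\beta_h(R)=c_gR^{-\mu},
\]
where $C$ and $c_g>0$ do not depend on $R$. Lemma \ref{lem:cone} applies with $\epsilon(r)=C(\omega(r)+r^2)$, and $\Lambda\to0$ as $R\to0$. We can therefore fix $R$ so that $\beta_h(r)\ge\frac12c_gR^{-\mu}$ for all $r\le R$. By the second expression for $\beta_h$,
\begin{equation}\label{singular}
\sup_{W(r)}h\ge cr^\mu,\qquad0<r\le R .
\end{equation}

\emph{Lower bound.} We claim that there are $c,t_0>0$ such that, for every $r\le t_0$, some $x,y\in\Omega$ with $|x-y|\le r$ satisfy
\begin{equation}\label{Hlow}
H(x,y;t)\ge c(r/t)^\kappa\qquad\text{for }r\le t\le t_0 .
\end{equation}
If $\kappa=1$, take $x,y$ at distance $r$ in a fixed interior ball and use affine functions.

If $\kappa<1$, take $z$ where $\theta$ is largest, so that $\mu=\kappa$, and take $b=0$ above. Then $\hat h=h\circ T^{-1}\in\HH(B_{R/2}(z))$. By Lemma \ref{lem:H}, $\hat h$ is $\kappa$-H\"older continuous near $z$. Its trace on $\SD$ is zero, so $0\le\hat h(\xi)\le C|\xi-z|^\kappa$. By \eqref{singular} there is $x\in\Omega\cap B_{r/2}(z)$ with $\hat h(x)\ge cr^\kappa$. Choose $y\in\Omega\cap B_{r/2}(z)$ with $\hat h(y)\le\frac12\hat h(x)$. For $r\le t\le R/4$ we have $U_t\subset B_{2t}(z)$, where $\hat h\le Ct^\kappa$. This proves \eqref{Hlow}.

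By \eqref{Hlow}, $\|H\|_*\ge cm_\kappa(r)$ for $r\le t_0/2$. Theorem \ref{general} gives the lower bound in \eqref{eq:main} for these $r$, and monotonicity extends it to $r\le1$.

\emph{Proof of \eqref{eq:hopf}.} Since $t^{s-1}\ge e^{-t}$ for $t>0$,
\begin{equation}\label{resolvent}
u\ge c_sw,\qquad\text{where }w=(1+A)^{-1}\min\{f,1\}\in V .
\end{equation}
The function $w$ is continuous in $\Omega$, and positive there by the strong maximum principle. Take $b=|\det DT|$ above. Then $w\circ T$ is a supersolution of \eqref{model}. As $g$ has compact support in the open wedge, $w\circ T\ge c\,g(\cdot/R)$ on $W(R)$ for some $c>0$. Testing with $(ch-w\circ T)_+\in X_0(R)$ gives $w\circ T\ge ch$, and \eqref{singular} yields \eqref{eq:hopf}.
\end{proof}

We end the section by showing that the Dini condition on the interface is sharp.

\begin{proposition}\label{dini}
Let $N\ge3$ and let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(r)\,dr/r=\infty$. There are a smooth bounded domain $\Omega$ and a set $\SD$ bounded by an interface of class $C^{1,\omega}$ such that, for every $s\in(0,1)$, some $f\in L^\infty(\Omega)$ gives $u\notin C^{1/2}(\overline\Omega)$.
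\end{proposition}

\begin{proof}
Let $\Omega\cap B_2=W_\pi(2)$ and $g(r)=\int_0^r\omega$. Let $\SD\subset F\cap B_{1/2}$ be a compact convex set with $C^{1,\omega}$ relative boundary which agrees near $0$ with $\{\xi_2=0,\ \xi_1\ge g(|\xi''|)\}$. Let $h\in V$ minimize the Dirichlet integral among the functions equal to $2$ outside $B_1$. Then $h\in\HH(B_1)$ and $0\le h\le2$.

Put $\psi=\varrho^{1/2}\sin(\vartheta/2)$. Consider a half-hyperplane $P\subset\{\xi_2=0\}$ which contains $\SD$ and whose edge touches $\SD$. Let $\psi_P$ be the congruent copy of $\psi$ in $W_\pi$ that vanishes on $P$. Since $\psi_P\le2$ in $B_1$, the function $(\psi_P-h)_+$ is a test function on $W_\pi(1)$ for both $h$ and $\psi_P$. Hence $h\ge\psi_P$ there. Taking the supremum over $P$, we get
\begin{equation}\label{convex}
h\ge\dist(\cdot,\SD)^{1/2}\qquad\text{on }B_1\cap\{\xi_2=0\}.
\end{equation}

For $0<r<1$ let $\chi_r=(\max\{|\xi|,r\}^{1-N}-1)_+$. We test the equation for $h$ with $\chi_r\psi$ and apply Green's formula on $W_\pi(r)$ and on $W_\pi(1)\setminus B_r$. The Kelvin transform $|\xi|^{1-N}\psi$ is harmonic. The edge of $F$ contributes nothing, because $h$ is bounded and $|\nabla\psi|\le\varrho^{-1/2}$. We obtain
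\[
\frac{N-1}{r^N}\int_{W_\pi\cap\partial B_r}h\psi=(N-1)\int_{W_\pi\cap\partial B_1}h\psi+\frac12\int_{F\cap B_1}h\,\xi_1^{-1/2}\chi_r .
\]
Restrict the last integral to $0<\xi_1<\frac12g(|\xi''|)$, $|\xi''|<r_0$, with $r_0$ small. There $h\ge c\,g(|\xi''|)^{1/2}$ by \eqref{convex}. So the limit of that integral as $r\to0$ is at least
\[
c\int_{|\xi''|<r_0}g(|\xi''|)\,|\xi''|^{1-N}d\xi''=c'\int_0^{r_0}\frac{g(\tau)}{\tau^2}\,d\tau=\infty,
\]
since $g(\tau)\ge\tau\omega(\tau)/2$. It follows that $r^{-1/2}\sup_{W_\pi(r)}h\to\infty$.

As $h$ has zero trace on $\SD\ni0$, it is not $\frac12$-H\"older continuous in $W_\pi(\frac12)$. For $x,y$ in this set and $t\le\frac12$ we have $H(x,y;t)\ge\frac12|h(x)-h(y)|$. By Theorem \ref{general}, the functionals $f\mapsto|x-y|^{-1/2}(u(x)-u(y))$ are not uniformly bounded on $L^\infty(\Omega)$. The Banach--Steinhaus theorem provides $f$.
\end{proof}

\section{Moving the boundary conditions}

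Condition (i) of Lemma \ref{lem:H} only asks that $\SD$ contain a regular piece touching each point of $\Gamma$. This allows a uniform estimate even when components of $\SD$ merge or components of $\SN$ disappear.

\begin{proof}[Proof of Theorem \ref{moving}]
Inequality \eqref{nash} holds with $K=K(\Omega,\varepsilon)$. Let $\delta_\Omega$ be the signed distance to $\partial\Omega$, positive in $\Omega$. It is $C^2$ near $\partial\Omega$.

A point $z\in\Gamma$ belongs to a cap $\partial\Omega\cap\overline B_\rho(a)\subset\SD$, and $|z-a|=\rho$ because $z\in\SNb$. If $\rho_0\le1$ is small, the gradients of $\delta_\Omega$ and $|\cdot-a|$ at $z$ are nearly orthogonal. Introduce the coordinates
\[
\xi_1=\alpha_1(\rho-|x-a|)+\alpha_2\delta_\Omega(x),\qquad\xi_2=\delta_\Omega(x),\qquad\xi''\text{ linear in }x-z,
\]
with $\alpha_1>0$, chosen so that their gradients at $z$ are orthonormal. Their second derivatives are bounded by $C/\rho$ in $B_{\rho/2}(z)$. The inverse map is therefore a chart of radius $R=c\rho$ and opening $\pi$, with $\omega(r)=Cr/\rho$. It sends $F\cap B_R$ into the cap, which gives (i).

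At $z\in\partial\Omega\setminus\Gamma$ take $\xi_2=\delta_\Omega$ and the other coordinates linear. For small $c_0=c_0(\Omega)$, the image of the flat disc of radius $c_0\min\{R,d_\Gamma(z)\}$ is connected and misses $\Gamma$. This gives (ii).

For $t\le\diam\Omega$ we have $\min\{t,R\}\ge c\rho t$. With $r=|x-y|/\rho$, Lemma \ref{lem:H} gives $H(x,y;t)\le C\min\{1,(r/t)^{1/2}\}$. The first assertion follows from \eqref{integral} and Theorem \ref{general}. For the second, use $\|u\|_\infty\le C\|f\|_p$ when $|x-y|>\rho$.
\end{proof}

\begin{remark}\label{rem:caps}
The dependence on $\rho$ is necessary. Let $\Omega$ be the unit ball and $f=1$. Let $D_0$ be a closed cap of measure $\varepsilon<|\partial\Omega|$ centered at the south pole. Let $D_\rho$ be the union of $D_0$ and the cap of radius $\rho$ centered at the north pole $z_0$. These sets are nested, have smooth interfaces and at most two components, and their measures fill $[\varepsilon,|\partial\Omega|]$.

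Denote the corresponding objects by $V_\rho,A_\rho,u_\rho$, and let $w_\rho=(1+A_\rho)^{-1}1$. The function $w_0$ is smooth near $z_0$ and positive in $\Omega$, with $\partial_\nu w_0(z_0)=0$. By Hopf's lemma, $w_0\ge2c>0$ near $z_0$. Moreover $w_\rho$ is the $H^1$-orthogonal projection of $w_0$ onto $V_\rho$. Cutting off $w_0$ near $z_0$ shows that $\|w_0-w_\rho\|_{H^1}\to0$ as $\rho\to0$, with a logarithmic cutoff if $N=2$. Hence there are points $x_\rho\to z_0$ with $w_\rho(x_\rho)\ge c$. By \eqref{resolvent} and Theorem \ref{main},
\[
u_\rho(x_\rho)\ge c_sc,\qquad u_\rho(z_0)=0 .
\]
So the family $\{u_\rho\}$ is not equicontinuous, although $|D_\rho|\ge\varepsilon$.

If $N\ge3$, the cutoff gives $\|w_0-w_\rho\|_{H^1}^2\le C\rho^{N-2}$. By Sobolev's inequality, $|\{|w_0-w_\rho|>c\}|\le C\rho^N$, so we can take $|x_\rho-z_0|\le C\rho$. Thus $\|u_\rho\|_{C^{1/2}(\overline\Omega)}\ge c\rho^{-1/2}$, which matches Theorem \ref{moving}.
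\end{remark}

\end{document}
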